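\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{}[theorem]

\newcommand{\del}{\backslash}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[$6$-Covers of Signed Eulerian Graphs]{A Short Proof of the $6$-Cover Theorem for Signed Eulerian Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bao, Chen and Fan proved that every flow-admissible signed Eulerian graph has a family of signed circuits covering each edge exactly six times. We give a short, self-contained proof. One exchange argument reduces a smallest counterexample to a union of three unbalanced circuits, for which a cover is written down explicitly.
\end{abstract}

\maketitle

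\section{Introduction}

A {\sl signed graph} is a graph $G$ in which each edge $e$ carries a sign $\sigma(e)\in\{1,-1\}$. A {\sl circuit}, that is, a connected $2$-regular subgraph, is {\sl balanced} if the product of its signs is $1$, and {\sl unbalanced} if the product is $-1$. A subgraph is {\sl balanced} when all of its circuits are, and {\sl unbalanced} otherwise. A {\sl barbell} consists either of two unbalanced circuits with exactly one common vertex, or of two vertex-disjoint unbalanced circuits and a path between them that meets them only in its ends. Balanced circuits and barbells are called {\sl signed circuits}; they are the circuits of the signed-graphic matroid of $G$ \cite{Zas}. If every edge lies in a signed circuit, then $G$ is {\sl flow-admissible}.

A {\sl $k$-cover} of $G$ is a family of signed circuits, repetitions allowed, that uses every edge exactly $k$ times. An ordinary bridgeless graph has a $4$-cover by a theorem of Bermond, Jackson and Jaeger \cite{BJJ}, and a $6$-cover by a theorem of Fan \cite{F}. For the recent proof by OpenAI that it has a $2$-cover, see the expositions \cite{Gee,Oum}. Signed graphs behave differently. Examples of Fan \cite{F-2}, reproduced in \cite{BCF}, show that no $k\leq5$ works for all flow-admissible signed graphs, even for the Eulerian ones. Fan conjectured that the next value does.

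\begin{conjecture}[\cite{F-2}]\label{Fan}
If a signed graph is flow-admissible, then it has a $6$-cover.
\end{conjecture}

The purpose of this paper is to give a simpler proof of the Eulerian case.

\begin{theorem}[Bao, Chen and Fan \cite{BCF}]\label{main thm}
If a signed Eulerian graph is flow-admissible, then it has a $6$-cover.
\end{theorem}

Earlier, Cheng, Lu, Luo and Zhang \cite{CLLZ} had found a $2$-cover when the number of negative edges is even. Conjecture \ref{Fan} is also known for signed graphs whose bridgeless blocks are Eulerian \cite{CF} and for signed $K_4$-minor-free graphs \cite{LLMZ}.

The proof in \cite{BCF}, which is the only one we know of, chooses an extremal circuit decomposition and analyses the blocks of its intersection graph. This leads to several families of small configurations, which are checked separately. It also uses a theorem of M\'a\v cajov\'a and \v Skoviera \cite{MS}. Here the block analysis is replaced by two applications of one exchange argument, \ref{exchange}, and the small configurations by two lemmas whose covers are listed in full. We also prove the part of \cite{MS} that we need, so the only theorems assumed are those of Euler and Menger.

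Several ingredients are borrowed. From \cite{BCF} we keep the use of an indecomposable smallest counterexample and of the intersection graph, the $2$-cover of three pairwise intersecting unbalanced circuits, and the idea of rerouting two circuits so that both meet a third. The reduction at a cut-vertex, \ref{cut-vertex}, appears in \cite{CLLZ} and \cite{BCF}. Our exchange argument extends the recombination of two closed trails in \cite{CLLZ}. The cover in Lemma \ref{three circuits} has the same pattern as the $\Psi_{xy}(2)$-covers of \cite{LLMZ}.

Section 2 contains notation and basic facts. The explicit covers are constructed in Section 3, and Section 4 reduces Theorem \ref{main thm} to them.

\section{Preliminaries}

Graphs are finite and may have loops and parallel edges. A path or trail may be a single vertex. Two subgraphs {\sl meet} if they have a common vertex. We write $H+H'$ for the union of edge-disjoint subgraphs $H$ and $H'$, and $G\del H$ for the subgraph formed by the edges of $G$ not in $H$; thus $G\del H$ has no isolated vertices. A graph is {\sl even} if all its degrees are even, and {\sl Eulerian} if it is even and connected. It is {\sl $2$-connected} if it is connected and loopless, has at least two vertices, and has no cut-vertex.

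The {\sl sign} $\sigma(H)$ of a subgraph or trail $H$ is the product of the signs of its edges, and $H$ is {\sl positive} or {\sl negative} accordingly. Note that a positive subgraph need not be balanced. {\sl Switching} at a vertex reverses the signs of the non-loop edges incident with it. It preserves the sign of every even subgraph, and all edges of a balanced subgraph can be made positive by switching. Of three internally disjoint paths with the same ends, two have the same sign. Hence two edge-disjoint circuits with at least two common vertices have a balanced circuit in their union.

Every even graph decomposes into circuits, so every balanced even graph has a $1$-cover. A $1$-, $2$- or $3$-cover gives a $6$-cover by repetition.

Let $\nu(H)$ be the maximum number of edge-disjoint unbalanced circuits in $H$. We call $H$ {\sl good} if it is Eulerian and $\nu(H)\neq1$. The first lemma will be used without reference.

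\begin{lemma}
If $H$ is even, then $\sigma(H)=(-1)^{\nu(H)}$. In particular, negative even graphs are unbalanced, and positive Eulerian graphs are good.
\end{lemma}
\begin{proof}
After $\nu(H)$ edge-disjoint unbalanced circuits are deleted, the rest decomposes into balanced circuits.
\end{proof}

\begin{lemma}\label{through v}
In a $2$-connected unbalanced signed graph, every vertex $v$ lies on an unbalanced circuit.
\end{lemma}
\begin{proof}
Let $C$ be an unbalanced circuit. If $v\notin V(C)$, take two paths from $v$ to $C$ that have only $v$ in common and meet $C$ only in their ends. These ends divide $C$ into two paths of opposite signs, one of which completes an unbalanced circuit through $v$.
\end{proof}

The next lemma is due to M\'a\v cajov\'a and \v Skoviera (see \cite{MS}, Theorem 4.2). The treatment of two negative segments below comes from their proof. Choosing $W$ to be shortest makes their other cases unnecessary.

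\begin{lemma}\label{one edge}
A signed Eulerian graph $G$ with $\nu(G)=1$ can be switched so that exactly one edge is negative. Consequently, every flow-admissible signed Eulerian graph is good.
\end{lemma}
\begin{proof}
Write $G=B+W$, where $B$ is a balanced $2$-edge-connected subgraph, possibly a single vertex, and $W$ is a trail with both ends in $B$. An Euler tour and its first vertex form such a pair. Choose the pair with $W$ shortest, and switch so that all edges of $B$ are positive. Since $G$ is negative, so is $W$. Observe that $B$ stays $2$-edge-connected when a trail with both ends in $B$ is added to it.

Every closed subtrail $T\neq W$ of $W$ is positive. Indeed, if $W=W_1TW_2$ with $T$ negative, then $B+W_1W_2$ is balanced because $\nu(G)=1$, and $(B+W_1W_2,\,T)$ is a better pair.

Cut $W$ into {\sl segments} at every visit to $V(B)$. Suppose that two segments are negative. Then $W$ contains a negative subtrail from $x$ to $y$ followed by a negative subtrail from $y$ to $z$, for some $x,y,z\in V(B)$. By Menger's theorem, $B$ has edge-disjoint paths from $y$ to $x$ and from $y$ to $z$. This gives two edge-disjoint negative closed trails, contrary to $\nu(G)=1$. So exactly one segment is negative.

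Reversing $W$ if necessary, we may assume that its first segment $S$ is either positive or all of $W$. By the second paragraph, the initial parts of $S$ that end at a given vertex $u\notin V(B)$ all have the same sign. Switch at each $u$ for which this sign is negative. This changes neither $B$ nor $\sigma(S)$, and now only the last edge of $S$ can be negative. If $S$ is positive, then $B+S$ has no negative edge, and moving $S$ from $W$ to $B$ gives a better pair. Hence $S=W$, and $G$ has exactly one negative edge.

Such a graph has no barbell, and its negative edge is in no balanced circuit. So it is not flow-admissible.
\end{proof}

\section{Signed Eulerian graphs with explicit covers}

\begin{lemma}\label{loops}
Let $K$ be a $2$-connected signed Eulerian graph, and let $G$ be obtained from $K$ by adding unbalanced loops $e_1,\ldots,e_\ell$ at distinct vertices $v_1,\ldots,v_\ell$. Then $G$ has a $6$-cover if
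\begin{itemize}
\item[(1)] $\ell=2$ and $\nu(K)\leq1$, or
\item[(2)] $\ell\geq3$ and $K$ is balanced or is a circuit.
\end{itemize}
\end{lemma}
\begin{proof}
(1) There is an edge $f$ such that $K\del f$ is balanced, by Lemma \ref{one edge} if $\nu(K)=1$ and trivially otherwise. As $K$ is $2$-connected, it has a $(v_1,v_2)$-path $P$ through $f$. The graph $K\del P$ is balanced and its vertices of odd degree are $v_1$ and $v_2$, so it decomposes into a $(v_1,v_2)$-path $P'$ and balanced circuits. These circuits and the barbells $e_1+P+e_2$ and $e_1+P'+e_2$ cover $K$ once and each loop twice.

If $K$ is balanced, adding a $1$-cover of $K$ gives a $2$-cover of $G$. Otherwise, Lemma \ref{through v} gives an unbalanced circuit $C_i$ of $K$ through $v_i$. Since $C_i+e_i$ is a barbell and $K\del C_i$ is balanced, $K+e_i$ has a $1$-cover. Adding these $1$-covers for $i=1,2$ gives a $3$-cover of $G$.

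(2) Mark one visit to each $v_i$ on an Euler tour of $K$, and assume that the marks occur in the cyclic order $v_1,\ldots,v_\ell$. Read indices modulo $\ell$. The part of the tour from $v_i$ to $v_{i+2}$ decomposes into a $(v_i,v_{i+2})$-path $P_i$ and some circuits. There are no such circuits if $K$ is a circuit, so in either case they are balanced. All these circuits, together with the $\ell$ barbells $e_i+P_i+e_{i+2}$, form a $2$-cover of $G$.
\end{proof}

The graphs in the next lemma are shown in Figure \ref{figure}. We allow $S_i$ to be a single vertex, in which case $R_i=S_i$, $Q_i=A_i$, and (3) holds trivially.

\begin{lemma}\label{three circuits}
Let $G=C+A_1+A_2$, where $C,A_1,A_2$ are unbalanced circuits and $A_1$ does not meet $A_2$. Suppose that $C$ has vertex-disjoint subpaths $S_1,S_2$ such that, for $i=1,2$,
\begin{itemize}
\item[(1)] $V(A_i)\cap V(C)\subseteq V(S_i)$;
\item[(2)] $A_i=Q_i+R_i$, where $R_i$ is a path with the same ends and the same sign as $S_i$; and
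\item[(3)] $A_i'=Q_i+S_i$ is a circuit, and $R_i+S_i$ has a $1$-cover.
\end{itemize}
Then $G$ has a $6$-cover.
\end{lemma}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}
\draw[very thick] (0,0) rectangle (4,2);
\draw (0,0) .. controls (-0.8,0.4) and (-0.8,1.6) .. (0,2);
\draw (0,0) .. controls (-2.2,0) and (-2.2,2) .. (0,2);
\draw (4,0) .. controls (4.8,0.4) and (4.8,1.6) .. (4,2);
\draw (4,0) .. controls (6.2,0) and (6.2,2) .. (4,2);
\fill (0,0) circle (2.5pt);
\fill (0,2) circle (2.5pt);
\fill (4,0) circle (2.5pt);
\fill (4,2) circle (2.5pt);
\node at (2,2.3) {$P$};
\node at (2,-0.3) {$P'$};
\node at (0.35,1) {$S_1$};
\node at (3.65,1) {$S_2$};
\node at (-0.95,1) {$R_1$};
\node at (4.95,1) {$R_2$};
\node at (-2,1) {$Q_1$};
\node at (6,1) {$Q_2$};
\end{tikzpicture}
\caption{The circuit $C$ is bold. The paths $R_i$ and $S_i$ may share internal vertices.}
\label{figure}
\end{center}
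\end{figure}

\begin{proof}
Write $C=S_1+P+S_2+P'$, where $P$ and $P'$ are paths from $S_1$ to $S_2$. Let $\{i,j\}=\{1,2\}$ and $X\in\{R_j,S_j\}$. Then $S_i+P+X+P'$ is an unbalanced circuit that meets $A_i$ only within $S_i$. If $S_i$ has an edge, then $Q_i$ is a path of the opposite sign, so $Q_i+P+X+P'$ is a balanced circuit. If $S_i$ is a single vertex, then $Q_i+P+X+P'$ is a barbell. Now take
\begin{itemize}
\item one copy of each of the four signed circuits $Q_i+P+X+P'$;
\item two copies of each of the barbells $A_1+P+A_2$ and $A_1'+P'+A_2'$;
\item three copies of a $1$-cover of $R_i+S_i$, for $i=1,2$.
\end{itemize}
Edges of $P$ and $P'$ are covered $4+2$ times, edges of $Q_i$ are covered $2+4$ times, and edges of $R_i$ and $S_i$ are covered $1+2+3$ times.
\end{proof}

\section{Proof of Theorem \ref{main thm}}

By Lemma \ref{one edge}, it is enough to prove the following.

\begin{theorem}
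Every good signed graph has a $6$-cover.
\end{theorem}
\begin{proof}
Suppose not, and take a counterexample $G$ with the fewest edges. Then $G$ is unbalanced, so $\nu(G)\geq2$. Since $6$-covers of edge-disjoint subgraphs can be combined, we have

\begin{claim}\label{indecomposable}
$G$ is not the edge-disjoint union of two good subgraphs, each having an edge.
\end{claim}

\begin{claim}\label{cut-vertex}
If $G=G_1+G_2$, where $G_1$ and $G_2$ each have an edge and share exactly one vertex $v$, then $G_1$ or $G_2$ is an unbalanced loop.
\end{claim}
\begin{proof}[Subproof.]
Both $G_i$ are Eulerian and $\nu(G)=\nu(G_1)+\nu(G_2)$, so both are unbalanced by \ref{indecomposable}. Suppose that each has at least two edges. Adding an unbalanced loop $e_i$ to $G_i$ at $v$ gives a good graph smaller than $G$, which therefore has a $6$-cover. Each of the six members containing $e_i$ consists of $e_i$, an unbalanced circuit of $G_i$, and a path from $v$ to that circuit. Pair the six members containing $e_1$ with the six containing $e_2$, and replace each pair by its union with $e_1$ and $e_2$ deleted. These unions are barbells, and with the remaining members they form a $6$-cover of $G$, a contradiction.
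\end{proof}

All loops of $G$ are unbalanced by \ref{indecomposable}. If $G$ has only one vertex, then by \ref{cut-vertex} it consists of two or three loops, and the pairs of loops form a $1$-cover or a $2$-cover. So $G$ has at least two vertices. Let $\ell$ be the number of loops, and let $K$ be obtained from $G$ by deleting them. By \ref{cut-vertex}, $K$ is $2$-connected and the loops are at distinct vertices.

We now come to the exchange argument.

\begin{claim}\label{exchange}
Let $G=C+T_1+\cdots+T_m$, where $C$ is a circuit and each $T_i$ is an unbalanced Eulerian subgraph meeting $C$. Suppose that $T_1$ is negative and contains distinct vertices $x,y$ of $C$. Then $\sigma(C)=(-1)^{m-1}$, and each $(x,y)$-path of $C$ meets at most one of $T_2,\ldots,T_m$. In particular, $m\leq3$.
\end{claim}
\begin{proof}[Subproof.]
Let $P$ be either $(x,y)$-path of $C$, and let $P'$ be the other. Suppose that exactly $n$ of $T_2,\ldots,T_m$ meet $P$. Let $U$ be their union, and let $U'$ be the union of the other $n'=m-1-n$. An Euler tour of $T_1$ splits into two $(x,y)$-trails $Q,Q'$ of opposite signs. Thus $G$ is the edge-disjoint union of the Eulerian graphs
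\[
H=P+Q+U\qquad\text{and}\qquad H'=P'+Q'+U'.
\]
If $n\geq2$ or $\sigma(P+Q)=(-1)^n$, then $H$ is good: it is positive when $n=0$, and it has two edge-disjoint unbalanced circuits when $n\geq1$. The corresponding statement holds for $H'$.

Name $Q$ and $Q'$ so that $\sigma(P'+Q')=(-1)^{n'}$. Then $H'$ is good, so $H$ is not, by \ref{indecomposable}. Hence $n\leq1$ and $\sigma(P+Q)=-(-1)^n$. Multiplying the two signs gives $\sigma(C)\sigma(T_1)=-(-1)^{m-1}$, as required.
\end{proof}

\begin{claim}\label{three}
$\nu(G)=3$ and $\ell\leq1$.
\end{claim}
\begin{proof}[Subproof.]
Put $k=\nu(G)$, and let $\cC$ be a circuit decomposition of $G$ with $k$ unbalanced members. As $G$ is connected, there is a tree $F$ with vertex set $\cC$ in which adjacent circuits meet. The {\sl weight} of a subtree is its number of unbalanced members. The circuits of a subtree form an Eulerian subgraph, which is good if the weight is not $1$. By \ref{indecomposable}, each edge of $F$ therefore has a side of weight $1$. Direct the edge away from that side. If both sides have weight $1$, direct it away from one containing at most half of the edges of $G$.

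Let $C$ be a sink of the directed tree $F$. The components of $F-C$ all have weight $1$, and they give a decomposition $G=C+T_1+\cdots+T_m$ in which each $T_i$ is a negative Eulerian subgraph meeting $C$. Note that $2\leq k\leq m+1$.

Suppose that $k\neq3$. If distinct $T_i$ and $T_j$ meet, then $T_i+T_j$ is good. So is the rest of $G$, which comes from a subtree of weight $k-2$, and this contradicts \ref{indecomposable}. If some $T_i$ contains two vertices of $C$, then \ref{exchange} gives $k\leq4$ and $\sigma(G)=\sigma(C)(-1)^m=-1$, which forces $k=3$. Hence each $T_i$ shares exactly one vertex with $G\del T_i$. By \ref{cut-vertex}, one of these two graphs is an unbalanced loop. If it is $G\del T_i$, then $T_i$ is a loop as well, by the rule for directing $F$. Thus every $T_i$ is a loop and $K=C$. But then either $m=1$ and $G$ is a barbell, or $m\geq2$ and Lemma \ref{loops} gives a $6$-cover.

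So $k=3$. Now $\nu(K)=3-\ell$, and Lemma \ref{loops} excludes $\ell=2$ and $\ell=3$.
\end{proof}

A circuit $D$ {\sl isolates a loop} if some component of $G\del D$ is a loop. In that case the vertex of this loop lies on $D$ and has degree $2$ in $K$.

\begin{claim}\label{isolates}
Every balanced circuit $D$ with $\nu(G\del D)\geq2$ isolates a loop.
\end{claim}
\begin{proof}[Subproof.]
Let $T_1,\ldots,T_m$ be the components of $G\del D$. They are Eulerian and meet $D$. By \ref{indecomposable}, we have $m\geq2$. Also, each $T_i$ is unbalanced, since otherwise $T_i$ and $G\del T_i$ would both be good. Since $G$ is negative, so is some $T_i$.

Suppose that no $T_i$ is a loop. By \ref{cut-vertex}, each $T_i$ contains at least two vertices of $D$. Let $P$ be a shortest subpath of $D$ that joins two distinct vertices of one negative component, say $T_1$. By \ref{exchange}, $m$ is odd and at most $3$, so $m=3$. As $\nu(G)=3$, every $T_i$ has $\nu(T_i)=1$ and is negative. By the choice of $P$, neither $T_2$ nor $T_3$ has two vertices on $P$. So both meet the path $D\del P$, contrary to \ref{exchange}.
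\end{proof}

\begin{claim}\label{1-cover}
Let $X$ be a positive Eulerian subgraph of $G$. If no circuit of $X$ isolates a loop, then $X$ has a $1$-cover.
\end{claim}
\begin{proof}[Subproof.]
We may assume that $X$ has an edge. If $X$ has a balanced circuit $D$, then $\nu(X\del D)\leq1$ by \ref{isolates}. Being positive and even, $X\del D$ is then balanced, so $X$ decomposes into balanced circuits. Otherwise, $X$ decomposes into an even number of unbalanced circuits, and this number is two as $\nu(G)=3$. Since $X$ is connected and has no balanced circuit, the two circuits share exactly one vertex. So $X$ is a barbell.
\end{proof}

A {\sl triple} is a set of three edge-disjoint unbalanced circuits of $G$ such that any loop among them meets one of the other two.

\begin{claim}\label{triple}
$G$ has a triple. Every triple is a decomposition of $G$, and has two members that do not meet.
\end{claim}
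\begin{proof}[Subproof.]
If $\ell=0$, a triple exists because $\nu(G)=3$. If $\ell=1$, take the loop, an unbalanced circuit of $K$ through its vertex (Lemma \ref{through v}), and an unbalanced circuit in the negative even graph that remains.

Consider any triple. The edges outside it form a balanced even graph. So the loop of $G$, if there is one, belongs to the triple and meets another member. A circuit edge-disjoint from the triple would therefore contradict \ref{isolates}. Hence the triple decomposes $G$.

Suppose that its members pairwise meet. Then the vertex of a loop has degree $4$ in $K$, so no circuit isolates a loop. By \ref{1-cover}, the union of any two members has a $1$-cover. These three $1$-covers form a $2$-cover of $G$, a contradiction.
\end{proof}

By \ref{triple}, we can write $G=C+A_1+A_2$ for a triple $\{C,A_1,A_2\}$ in which $A_1$ does not meet $A_2$. Since $G$ is connected, there are vertices $v_i\in V(A_i)\cap V(C)$ for $i=1,2$. For $\{i,j\}=\{1,2\}$, let $S_i$ be the shortest subpath of $C-v_j$ containing $V(A_i)\cap V(C)$. Its ends lie on $A_i$. We show that $S_i$ does not meet $A_j$ and satisfies (1)--(3) of Lemma \ref{three circuits}.

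This is clear if $S_i$ is a single vertex. Otherwise, the ends of $S_i$ divide $A_i$ into two paths of opposite signs. Let $R_i$ be the one with the sign of $S_i$, and let $Q_i$ be the other. Then (1) and (2) hold, and $C'=(C\del S_i)+R_i$ is an unbalanced circuit through $v_j$. The negative even graph $Q_i+S_i$ contains an unbalanced circuit $A'$. Neither $C$ nor $A_i$ is a loop, so $A_j$ is the only possible loop of $G$, and hence $\{C',A',A_j\}$ is a triple. By \ref{triple}, it decomposes $G$, so $Q_i+S_i=A'$ is a circuit. As $C'$ meets both $A'$ and $A_j$, \ref{triple} also shows that $A'$ does not meet $A_j$. Thus $S_i$ does not meet $A_j$, and neither does the positive Eulerian graph $R_i+S_i$. So $R_i+S_i$ has a $1$-cover by \ref{1-cover}, and (3) holds.

Finally, $S_1$ and $S_2$ are subpaths of $C$, neither of which contains an end of the other, so they are vertex-disjoint. Lemma \ref{three circuits} now gives a $6$-cover of $G$. This contradiction completes the proof.
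\end{proof}

\end{document}
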